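\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CLSI}{CLSI}
\DeclareMathOperator{\CpSI}{C_pSI}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Efix}{E_{\mathrm{fix}}}
\newcommand{\ten}{\otimes}
\newcommand{\bten}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{Anti-transference by Toeplitz compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of the anti-transference theorem of Li, Junge and LaRacuente: the constant $\CLSI^+$ of a right invariant sub-Laplacian on a compact Lie group is the infimum of the constants of the Lindbladians it induces in finite dimensional representations. Compression to spaces of polynomials and a dimension count replace Connes' trace theorem and interpolation. The same argument proves the identity for each complete $p$-Sobolev constant separately and, as those authors conjectured, for the complete modified log-Sobolev constant itself.
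\end{abstract}

\maketitle

\section{Introduction}

The rate at which a Markov semigroup dissipates relative entropy controls its approach to equilibrium, both for diffusions and for open quantum systems. Each unitary representation of a compact Lie group turns a diffusion on the group into a quantum Markov semigroup on a matrix algebra. The purpose of this note is to show, by elementary means, that these quantum semigroups together determine the decay rate of the diffusion on matrix-valued functions.
\medskip

The subject goes back to the log-Sobolev inequality of Gross \cite{Gro75}; see \cite{BT06} for the modified inequality and its $p$-versions. The complete modified inequality, which allows an arbitrary auxiliary system, was introduced by Gao, Junge and LaRacuente \cite{GJL20}. They also showed how to transfer it from a group to its representations, a technique developed further in \cite{BJL+21}. The complete constant is now known to be positive for symmetric quantum Markov semigroups on matrix algebras \cite{GR22} and for H\"ormander sub-Laplacians on compact Lie groups \cite{GG22,GJLL22}. Our concern is the exact relation between the classical and the quantum constants.
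\medskip

Let $G$ be a compact Lie group and let $\X=\{X_1,\dots,X_m\}$ be a finite subset of its Lie algebra $\mathfrak g$. The associated sub-Laplacian is
\[
 \Delta_\X=-\sum_{j=1}^m X_j^2,\qquad X_jf(g)=\frac{d}{ds}f(\exp(sX_j)g)\Big|_{s=0}.
\]
A \emph{representation} will always be a continuous homomorphism $u:G\to U(H)$ with $0<\dim H<\infty$. It determines self-adjoint matrices $a_j$ by $u(\exp(sX_j))=e^{isa_j}$, and hence a Lindbladian
\[
 L_\X^u(x)=\sum_{j=1}^m[a_j,[a_j,x]],\qquad x\in\BB(H).
\]
For either generator, $\CLSI$ denotes the best exponential decay rate of the relative entropy $D(x\|\Efix x)$ that holds with every auxiliary system. The constant $\CpSI$ is the corresponding rate for $\|x\|_p^p-\|\Efix x\|_p^p$, and $\CLSI^+=\inf_{1<p<2}\CpSI$. Precise definitions are given in Section 2.

\begin{theorem}\label{main}
Let $G$ be a compact Lie group and let $\X\subset\mathfrak g$ be finite. Then
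\begin{equation}\label{plus}
 \CLSI^+(\Delta_\X)=\inf_{u}\CLSI^+(L_\X^u),
\end{equation}
where $u$ runs over the representations of $G$. Moreover, for every $1<p<\infty$,
\begin{equation}\label{each}
 \CpSI(\Delta_\X)=\inf_u\CpSI(L_\X^u)\qquad\text{and}\qquad \CLSI(\Delta_\X)=\inf_u\CLSI(L_\X^u).
\end{equation}
\end{theorem}

Neither H\"ormander's condition nor connectedness of $G$ is assumed. Identity \eqref{plus} is the main theorem of Li, Junge and LaRacuente \cite[Theorem 1.1]{LJL20}, and the second identity in \eqref{each} is the conjecture stated right after it. We know of no other proof of the theorem and of no earlier proof of the conjecture.
\medskip

The proof in \cite{LJL20} sends a function $f$ to the operator $d^{-1/2p}M_fd^{-1/2p}$ on $L_2(G)$, where $M_f$ is multiplication by $f$ and $d$ is a power of the Laplacian. It recovers $\|f\|_p^p$ as a residue of Schatten norms. This requires pseudo-differential operators, Connes' trace theorem, complex interpolation and vector-valued noncommutative $L_p$ spaces. Further steps handle the Fisher information and the reduction to finite dimensions. The residue involves exponents larger than $p$, which is why only $\CLSI^+$ is reached.

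We keep the idea of turning $f$ into an operator on $L_2(G)$, but replace the weight by the projection $P_k$ onto a suitable space $H_k$ of polynomials on $G$. Since $H_k$ is translation invariant, it carries a representation $u_k$, and the compression $\Theta_k(f)=P_kM_fP_k$ intertwines $\Delta_\X$ with $L_\X^{u_k}$. Multiplication by a fixed polynomial keeps most of $H_k$ inside $H_k$, so $\Theta_k(f)$ has nearly the same moments as $f$. Hence all entropies converge, and the decay estimate passes to the limit. The outside facts needed are the existence of a faithful representation, the uniqueness of Haar measure, and the density theorems of Stone--Weierstrass and Kaplansky.
\medskip

The ingredients have a long history. The convergence of moments is a form of Szeg\H{o}'s limit theorem \cite{Sze20}, and our proof of it follows the filtration method of Arveson \cite{Arv94} and B\'edos \cite{Bed97}. The closest precedent for the strategy is the work of Neuwirth and Ricard \cite[Section 2]{NR11}. They use a matrix-valued Szeg\H{o} theorem on an amenable discrete group to pass Orlicz norm estimates from Schur multipliers to Fourier multipliers. When $G$ is a torus, our argument is theirs with an entropy in place of a norm. For general $G$, the substitute for F{\o}lner sets comes from the known polynomial growth of the dual of $G$, see \cite{BV09}. Compressions of this kind also appear in noncommutative metric geometry \cite{Lei24}. The contribution of this note is to apply these ideas to anti-transference, and everything we need from them is proved below.
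\medskip

Section 2 fixes the definitions and lists the elementary properties of polynomials on $G$. Section 3 proves Theorem \ref{main} and then shows that the tensor powers of one representation suffice.

\section{Notation and background}

\subsection{Formulation of the constants}
Every auxiliary algebra $\M$ is a finite von Neumann algebra with a normal faithful tracial state. All such states are written $\tau$: we use the Haar integral on $L_\infty(G)$, the normalized trace on $\BB(H)$, and the product trace on tensor products. We put $\|x\|_2=\tau(x^*x)^{1/2}$ and abbreviate $\tau(\phi(x))$ to $\tau\phi(x)$. A linear map and its amplification by $\mathrm{id}_\M$ are denoted by the same symbol.

Let $T_t=e^{-tA}$ be a strongly continuous semigroup of normal, unital, completely positive, self-adjoint maps on $(\N,\tau)$. The generators $\Delta_\X$ and $L_\X^u$ are of this type. We write $T_\infty=\Efix$ for the conditional expectation onto the fixed-point algebra, which is the orthogonal projection onto $\ker A$ in $L_2$. For $0\le t\le\infty$, the map $T_t$ is a $\|\cdot\|_2$-contraction on $\N\bten\M$ and preserves each order interval $\{0\le x\le c\}$.

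\begin{definition}
Let $\phi:[0,\infty)\to\mathbb R$ be continuous and let $\lambda\ge0$. We say that $A$ has \emph{$(\phi,\lambda)$-decay} if
\begin{equation}\label{decay}
 \tau\phi(T_tx)-\tau\phi(T_\infty x)\le e^{-\lambda t}\big(\tau\phi(x)-\tau\phi(T_\infty x)\big)
\end{equation}
for every $\M$, every positive $x\in\N\bten\M$ and every $t\ge0$. The supremum of all such $\lambda$ is $\CLSI(A)$ when $\phi(s)=s\ln s$, and $\CpSI(A)$ when $\phi(s)=s^p$.
\end{definition}

For these two choices of $\phi$, the quantity $\Ent_\phi(x)=\tau\phi(x)-\tau\phi(T_\infty x)$ equals $D(x\|\Efix x)$ and $\|x\|_p^p-\|\Efix x\|_p^p$, respectively. It is nonnegative and nonincreasing along the semigroup, so the admissible rates $\lambda$ form an interval containing $0$.

\begin{remark}
The definitions in \cite[Section 2]{LJL20} offer two equivalent conditions: the decay estimate \eqref{decay}, and the Sobolev type inequality
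\[
 \lambda\Ent_\phi(x)\le\E_A(x,\phi'(x))
\]
on the domain of the Dirichlet form $\E_A$. We only use the first, but recall why they agree. As usual, $x$ is made invertible by adding $\varepsilon1$ and letting $\varepsilon\to0$ at the end. For $t>0$ we have $\frac{d}{dt}\Ent_\phi(T_tx)=-\E_A(T_tx,\phi'(T_tx))$, so the Sobolev inequality gives \eqref{decay} by Gr\"onwall's lemma. Conversely, \eqref{decay} and the convexity of $x\mapsto\tau\phi(x)$ give
\[
 (1-e^{-\lambda t})\Ent_\phi(x)\le\tau\big((x-T_tx)\phi'(x)\big),
\]
and one divides by $t$ and lets $t\to0$.
\end{remark}

\subsection{Polynomials on a compact Lie group}
Every compact Lie group has a faithful representation \cite[Section III.4]{BtD95}, so we may assume that $G\subset O(N)$. Let $V_n\subset C(G)$ be the space of restrictions to $G$ of complex polynomials of degree at most $n$ in the $N^2$ matrix entries. Then $V_n$ is invariant under left translations, and
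\begin{equation}\label{poly}
 V_n\subset V_{n+1},\qquad V_rV_n\subset V_{n+r},\qquad 1\le\dim V_n\le(n+1)^{N^2}.
\end{equation}
By the Stone--Weierstrass theorem, $V=\bigcup_nV_n$ is a dense $^*$-subalgebra of $C(G)$.

Write $S_t=e^{-t\Delta_\X}$ and $T_t^u=e^{-tL_\X^u}$. Translation invariance implies that the symmetric operator $\Delta_\X$ preserves $V_n$. Thus $V_n$ is spanned by eigenfunctions of $\Delta_\X$, and $S_t(V_n)\subset V_n$ for $0\le t\le\infty$. Likewise, $\BB(H)$ is spanned by eigenvectors of $L_\X^u$. A linear map on $V$ or on $\BB(H)$ that intertwines the generators therefore intertwines the semigroups for all $0\le t\le\infty$, as one checks on eigenvectors.

\section{Anti-transference}

We begin with the easy direction, which is due to \cite{GJL20}.

\begin{theorem}[Transference]\label{trans}
If $\Delta_\X$ has $(\phi,\lambda)$-decay, then so does $L_\X^u$ for every representation $u$.
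\end{theorem}

\begin{proof}
The formula $\pi(x)(g)=u(g)^*xu(g)$ defines a unital, trace preserving $^*$-homomorphism
\[
 \pi:\BB(H)\ten\M\to L_\infty(G)\bten(\BB(H)\ten\M).
\]
Differentiating $\pi(x)(\exp(sX_j)g)=\pi(e^{-isa_j}xe^{isa_j})(g)$ twice at $s=0$ and summing over $j$ gives $\Delta_\X\pi=\pi L_\X^u$. Hence $\tau\phi(T_t^ux)=\tau\phi(S_t\pi(x))$ for $x\ge0$ and $0\le t\le\infty$. So \eqref{decay} for $x$ is the same inequality as \eqref{decay} for $\pi(x)$, with auxiliary algebra $\BB(H)\ten\M$.
\end{proof}

The converse is the following statement.

\begin{theorem}[Anti-transference]\label{anti}
There is a sequence $(u_k)$ of representations of $G$, independent of $\X$, $\phi$ and $\lambda$, with the following property. If every $L_\X^{u_k}$ has $(\phi,\lambda)$-decay, then so does $\Delta_\X$.
\end{theorem}

\subsection{Toeplitz compressions}\label{toep}
For each $k\ge1$ there is an $n=n(k)\ge0$ such that
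\begin{equation}\label{folner}
 \dim V_{n+k}\le\Big(1+\frac1k\Big)\dim V_n .
\end{equation}
Indeed, otherwise $\dim V_{jk}\ge(1+1/k)^j$ for all $j$, contradicting the polynomial bound in \eqref{poly}. Put
\[
 H_k=V_{n(k)+k}\subset L_2(G),\qquad (u_k(h)\xi)(g)=\xi(h^{-1}g)\quad(\xi\in H_k).
\]
Let $P_k$ be the orthogonal projection of $L_2(G)$ onto $H_k$, and define
\[
 \Theta_k:C(G)\to\BB(H_k),\qquad \Theta_k(f)\xi=P_k(f\xi).
\]
If $\M$ acts faithfully on a Hilbert space $K$ and $f$ lies in the algebraic tensor product $V\ten\M$, then $\Theta_k(f)\in\BB(H_k)\ten\M$ is the compression of $f$ from $L_2(G)\ten K$ to $H_k\ten K$. In particular, $\Theta_k$ is unital, positive and contractive on $V\ten\M$.

\begin{lemma}\label{cov}
For $f\in V\ten\M$ and $0\le t\le\infty$,
\[
 \tau(\Theta_k(f))=\tau(f)\qquad\text{and}\qquad T_t^{u_k}\Theta_k(f)=\Theta_k(S_tf).
\]
\end{lemma}

\begin{proof}
By linearity it suffices to treat scalar $f$. Since $P_k$ commutes with left translations,
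\[
 u_k(h)^*\,\Theta_k(f)\,u_k(h)=\Theta_k\big(f(h\,\cdot)\big),\qquad f\in C(G),\ h\in G.
\]
Thus $\tau\circ\Theta_k$ is a left invariant state on $C(G)$, so it is the Haar integral. Now take $f\in V$ and $h=\exp(sX_j)$, differentiate twice at $s=0$, and sum over $j$. This gives $L_\X^{u_k}\Theta_k(f)=\Theta_k(\Delta_\X f)$, and the second identity follows.
\end{proof}

\begin{lemma}[Szeg\H{o} limit]\label{szego}
For positive $f\in V\ten\M$ and continuous $\phi$,
\[
 \lim_{k\to\infty}\tau\phi(\Theta_k(f))=\tau\phi(f).
\]
\end{lemma}

\begin{proof}
The spectra of $f$ and of all $\Theta_k(f)$ lie in $[0,\|f\|]$. By uniform approximation on this interval, we may assume that $\phi(s)=s^l$ for an integer $l\ge0$.

Let $f\in V_r\ten\M$, let $k\ge rl$, and write $n=n(k)$. For $\xi\in V_n\ten K$, the vectors $\xi,f\xi,\dots,f^l\xi$ all lie in $V_{n+k}\ten K=H_k\ten K$. None of them is changed by the projection, so
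\[
 \Theta_k(f)^l\xi=f^l\xi=\Theta_k(f^l)\xi .
\]
Hence $y=\Theta_k(f)^l-\Theta_k(f^l)$ satisfies $y=y(1-q)$, where $q\in\BB(H_k)\ten1$ is the projection onto $V_n\ten K$. By Lemma \ref{cov} and \eqref{folner},
\[
 \big|\tau(\Theta_k(f)^l)-\tau(f^l)\big|=|\tau(y)|\le\|y\|\,\tau(1-q)
 \le2\|f\|^l\Big(1-\frac{\dim V_n}{\dim V_{n+k}}\Big)\le\frac{2\|f\|^l}{k+1}. \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{anti}]
First let $f\in V\ten\M$ be positive. For $0\le t\le\infty$, the element $S_tf$ is again positive and lies in $V\ten\M$. Lemmas \ref{cov} and \ref{szego} give
\[
 \tau\phi\big(T_t^{u_k}\Theta_k(f)\big)=\tau\phi\big(\Theta_k(S_tf)\big)\longrightarrow\tau\phi(S_tf)\qquad(k\to\infty).
\]
Apply \eqref{decay} for $L_\X^{u_k}$ to $x=\Theta_k(f)$ and let $k\to\infty$. The result is \eqref{decay} for $\Delta_\X$ and $f$.

Now let $f\in L_\infty(G)\bten\M$ with $0\le f\le c$. Kaplansky's density theorem \cite[Section 5.3]{KR97} says that a self-adjoint element of a von Neumann algebra is a strong limit of self-adjoint elements, of no larger norm, from any weakly dense $^*$-subalgebra. Applying it to $f^{1/2}$ and squaring, we obtain $f_i\in V\ten\M$ with $0\le f_i\le c$ and $\|f_i-f\|_2\to0$. The functional $\tau\phi$ is $\|\cdot\|_2$-continuous on $\{0\le x\le c\}$: for monomials this follows from
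\[
 |\tau(x^l)-\tau(y^l)|\le lc^{l-1}\|x-y\|_2,
\]
and in general from uniform approximation of $\phi$ on $[0,c]$. Therefore $\tau\phi(S_tf_i)\to\tau\phi(S_tf)$ for $0\le t\le\infty$, and \eqref{decay} passes from $f_i$ to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{trans} and \ref{anti}, $\Delta_\X$ has $(\phi,\lambda)$-decay if and only if every $L_\X^u$ does. The choices $\phi(s)=s^p$ and $\phi(s)=s\ln s$ give \eqref{each}. Taking the infimum over $p$ in the first identity and exchanging the two infima gives \eqref{plus}.
\end{proof}

\subsection{Collective Lindbladians}
The representations in the proof can be replaced by tensor powers of a single one, in the spirit of \cite[Section 5.2]{LJL20}. Let $v$ be the representation of $G\subset O(N)$ on $\mathbb C^N$, and put $w_n=(1\oplus v)^{\ten n}$. The matrices $a_j$ for $w_n$ are sums of $n$ identical one-site operators.

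\begin{cor}
As $n\to\infty$, the constants $\CLSI(L_\X^{w_n})$ decrease to $\CLSI(\Delta_\X)$. The same holds for $\CpSI$ and $\CLSI^+$.
\end{cor}

\begin{proof}
Decay passes from a representation $u$ to any multiple $u\ten1$, because the multiplicity can be absorbed into $\M$. It also passes to a subrepresentation $H'\subset H$: the embedding $x\mapsto x\oplus0$ intertwines the Lindbladians and multiplies $\Ent_\phi$ by $\dim H'/\dim H$. Since $w_n$ is contained in $w_{n+1}$, the constants are nonincreasing.

The entries of $w_n$ span $V_n$, and $w_n$ is real orthogonal. Hence the map sending $\xi\ten\eta$ to the function $g\mapsto\xi^{\mathsf T}w_n(g)\eta$ intertwines $w_n\ten1$ with left translation and has range $V_n$. By complete reducibility, $u_k$ is contained in a multiple of $w_{n(k)+k}$. Theorems \ref{trans} and \ref{anti} now identify the limit.
\end{proof}

\end{document}
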